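# Leading terms at $s=0$ and $s=-1$ of $L$-functions for multi-quadratic extensions of arbitrary number fields, and the equivariant Tamagawa number conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be any number field and let $\mathcal E/F$ be multiquadratic with Galois group $G$. For a positive proportion of the $\mathcal E$ of each degree, we prove the equivariant Tamagawa number conjecture at $s=0$ over the order obtained from $\mathbb Z[G]$ by adjoining the idempotent of the trivial character. The lower bound for the proportion is independent of $F$, and equals $1/8$ in degree 8. When $F$ is abelian over $\mathbb Q$, we obtain the conjecture over $\mathbb Z[G]$ itself for a positive proportion of the members of certain families, which need not be abelian over $\mathbb Q$. The same results hold at $s=-1$, given the formula relating the zeta function to the tame kernel for $F$ and its quadratic extensions in $\mathcal E$. These results fall short of the conjecture for all multiquadratic extensions, which we do not prove.

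## I. Notation

Fix a number field $F$, of any signature. Let $X$ be the group of continuous characters $\mathrm{Gal}(\overline F/F)\to\{\pm1\}$, with identity $\chi_0$. A subgroup $V\subset X$ of order $2^m$ is said to have rank $m$. It cuts out a multiquadratic extension $\mathcal E_V/F$, and is the character group of $G=G_V=\mathrm{Gal}(\mathcal E_V/F)$. The field cut out by a single character $\chi$ is written $E_\chi$.

We identify $y\in\mathbb Q[G]$ with the function $\chi\mapsto\chi(y)$ on $V$, and do the same over $\mathbb Q_p$. If $V'\subset V$, the projection from $\mathbb Q[G_V]$ to $\mathbb Q[G_{V'}]$ is then restriction of functions. Let $e_\chi$ be the idempotent belonging to $\chi$. Three orders will occur:
$$\mathbb Z[G]\ \subset\ \mathfrak A=\mathbb Z[G]+\mathbb Z e_{\chi_0}\ \subset\ \mathfrak M=\bigoplus_{\chi\in V}\mathbb Z e_\chi .$$
The last is the maximal order, and $\mathbb Z[G]$ has index $2^m$ in $\mathfrak A$. A subscript $p$ on an order denotes its tensor product with $\mathbb Z_p$.

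Proportions are measured by Dirichlet density. Suppose that each element $t$ of a set $\mathcal T$ is assigned a squarefree ideal $\mathfrak r(t)$ of a fixed number field. For $\mathcal G\subset\mathcal T$ put
$$Z_{\mathcal G}(s)=\sum_{t\in\mathcal G}\mathrm N\mathfrak r(t)^{-s}.$$
We call $\mathcal T$ a *family* if $Z_{\mathcal T}(s)$ converges for real $s>1$ and tends to infinity as $s\to1^+$. The *lower density* of $\mathcal G$ is then $\liminf_{s\to1^+}Z_{\mathcal G}(s)/Z_{\mathcal T}(s)$.

Let $\Sigma$ be a finite, possibly empty, set of places of $F$, and let $m\ge1$. Denote by $\mathcal V_m^\Sigma$ the set of $V$ of rank $m$ such that every place in $\Sigma$ splits completely in $\mathcal E_V$. Let $\mathfrak r(V)$ be the product of the finite primes of $F$ that ramify in $\mathcal E_V$.

**Proposition 1.1.** *The set $\mathcal V_m^\Sigma$ is a family.*

*Proof.* If $\mathfrak a$ has $\omega$ prime factors, the characters in $X$ unramified at all finite primes not dividing $\mathfrak a$ form a group of order $O(2^\omega)$. Hence at most $O(2^{m\omega})=O_\epsilon(\mathrm N\mathfrak a^\epsilon)$ subgroups $V$ have $\mathfrak r(V)=\mathfrak a$. This gives convergence.

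Enlarge $\Sigma$ to contain the dyadic and infinite places. By class field theory, a set of primes $\mathfrak p\notin\Sigma$ of positive density have a generator $\pi$ that is a square at every place of $\Sigma$. The extension $F(\sqrt\pi)/F$ is split at $\Sigma$ and ramified exactly at $\mathfrak p$. Fixing $m-1$ such primes and letting one more vary shows that the sum tends to infinity. ∎

## II. Conjectures on Leading Terms

For a totally real multiquadratic extension $\mathcal E/F$, Sands and Simons [19] assumed the Birch–Tate formula for $F$ and for each $E_\chi$. Apart from an exceptional case, they deduced that a higher Stickelberger element annihilates the tame kernel of $\mathcal E$. Dummit, Sands and Tangedal [12] had treated the corresponding question at $s=0$. In both papers, formulas for the individual quadratic subfields lead to a statement in $\mathbb Z[G]$.

The conjectures of Birch–Tate and Coates–Sinnott which motivated [19] have since been settled. Chen [9] derives both, including the prime 2, from Kurihara's equivariant main conjecture, and describes the earlier results at odd primes.

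When $F$ has a complex place, however, all the Stickelberger elements at negative integers are zero, and values must be replaced by leading terms. These are the subject of the equivariant Tamagawa number conjecture. For each integer $k\ge0$, Burns and Flach [5] attach to the motive $h^0(\mathrm{Spec}\,\mathcal E_V)(-k)$ an element
$$T\Omega(V,k)\in K_0(\mathbb Z[G],\mathbb R).$$
It compares the leading terms of the $L(s,\chi)$ at $s=-k$ with an equivariant Euler characteristic. This is formed from the units and class group when $k=0$, and essentially from $K_3$ and the tame kernel when $k=1$. Let $\mathfrak B$ be one of our three orders.

**Conjecture $\mathrm{ETNC}(V,k,\mathfrak B)$.** *The image of $T\Omega(V,k)$ in $K_0(\mathfrak B,\mathbb R)$ is zero.*

For $\mathfrak B=\mathfrak M$, this amounts to the leading term formula for the Dedekind zeta function of $F$ and of each $E_\chi$, $\chi\in V$. At $k=0$ that is the analytic class number formula. At $k=1$ it is Lichtenbaum's generalization of the Birch–Tate formula, with the power of 2 prescribed by Bloch and Kato. The conjecture for a smaller order adds 2-adic congruences among the different $\chi$.

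We use the following known results.

**Theorem 2.1.**

a. *The element $T\Omega(V,k)$ lies in $K_0(\mathbb Z[G],\mathbb Q)$.*

b. *If $V'\subset V$, the map induced by $G_V\to G_{V'}$ sends $T\Omega(V,k)$ to $T\Omega(V',k)$.*

c. *$\mathrm{ETNC}(V,0,\mathfrak M)$ holds for every $F$ and $V$.*

d. *If $\mathcal E_V$ is abelian over $\mathbb Q$, then $\mathrm{ETNC}(V,k,\mathbb Z[G])$ holds for every $k\ge0$.*

Part (a) can be checked one character at a time. Since $L(s,\chi)=\zeta_{E_\chi}(s)/\zeta_F(s)$ for $\chi\neq\chi_0$, it follows from the class number formula and Borel's theorem [2]. Part (b) is [5, Proposition 4.1]. Part (c) is Tate's theorem on rational characters [20, II.6.8], in the form given in [6]. Part (d) is due to Burns and Greither [7], and to Flach [13] at the prime 2.

The other main results for abelian extensions also require special base fields. Abelian extensions of imaginary quadratic fields were treated by Bley [1], Bullach and Hofer [4], and Johnson-Leung [17]. Dasgupta, Kakde and Silliman [11] proved the minus part at $s=0$ for CM extensions of totally real fields. For certain relative biquadratic extensions, Buckingham [3] showed the conjecture to be equivalent to Rubin's conjecture. We know of no earlier result establishing the congruences among the quadratic characters for a positive proportion of multiquadratic extensions of an arbitrary base field.

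## III. The Structure of the Unit Groups

For each of our orders there is a natural isomorphism
$$K_0(\mathfrak B,\mathbb Q)\cong\bigoplus_p\mathbb Q_p[G]^\times/\mathfrak B_p^\times ,$$
and $\mathfrak B_p=\mathfrak M_p$ for odd $p$. Once the conjecture is known for $\mathfrak M$, the obstruction for $\mathfrak B$ therefore lies in the finite group $\mathfrak M_2^\times/\mathfrak B_2^\times$. We now examine this group.

By Fourier inversion, a function $y:V\to\mathbb Z_2$ belongs to $\mathbb Z_2[G]$ if and only if
$$\sum_{\chi\in V}\chi(g)\,y(\chi)\equiv0\pmod{2^m}\qquad\text{for all }g\in G.\tag{1}$$
In particular $2^m\mathfrak M_2\subset\mathbb Z_2[G]$. Since $\mathfrak M_2$ is integral over $\mathfrak B_2$, an element of $\mathfrak B_2$ is a unit precisely when all its values are odd.

The ring $\mathbb Z_2[G]$ is local with residue field $\mathbb F_2$. Hence the restriction map $\mathbb Z_2[G_V]^\times\to\mathbb Z_2[G_{V'}]^\times$ is surjective whenever $V'\subset V$.

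**Proposition 3.1.** *For $m\ge1$,*
$$[\mathfrak M_2^\times:\mathfrak A_2^\times]=2^{(m-2)(2^{m-1}-1)}\qquad\text{and}\qquad[\mathfrak A_2^\times:\mathbb Z_2[G]^\times]=2^{m-1}.$$

*Proof.* Give $\mathfrak M_2$ additive Haar measure 1, so that $\mathfrak M_2^\times$ has measure $2^{-2^m}$. The character table of $G$ has determinant $\pm2^{m2^{m-1}}$. Thus $\mathbb Z_2[G]$ has measure $2^{-m2^{m-1}}$, and $\mathfrak A_2$ has $2^m$ times this measure.

The units make up one half of the local ring $\mathbb Z_2[G]$. They make up one quarter of $\mathfrak A_2$, which is a product of two local rings. The indices are the ratios of the resulting measures. ∎

**Lemma 3.2.** *Let $V$ have rank $m\ge1$, and let $y:V\to\mathbb Z_2^\times$.*

a. *If $y$ is constant modulo $2^m$ on $V\setminus\{\chi_0\}$, then $y\in\mathfrak A_2^\times$.*

b. *Suppose $V'$ has index 2 in $V$. If $y=1$ on $V'$ and $y$ is constant modulo $2^m$ on $V\setminus V'$, then $y\in\mathbb Z_2[G]^\times$.*

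*Proof.* Let the odd integer $a$ represent the constant value. In (a), $y$ is congruent modulo $2^m\mathfrak M_2$ to $a+(y(\chi_0)-a)e_{\chi_0}$, which lies in $\mathfrak A_2$.

In (b), let $\tau$ be the nontrivial element of $G$ on which $V'$ is trivial. Then $y$ is congruent modulo $2^m\mathfrak M_2$ to $\frac{1+a}2+\frac{1-a}2\,\tau$, which lies in $\mathbb Z_2[G]$.

In both cases $y$ belongs to the order in question, and it is a unit because its values are odd. ∎

In rank 3 there is an exact criterion.

**Lemma 3.3.** *If $m=3$, a function $y:V\to\mathbb Z_2^\times$ lies in $\mathfrak A_2^\times$ if and only if*
$$\prod_{\chi(g)=-1}y(\chi)\equiv1\pmod 4\qquad\text{for all }g\in G.$$

*Proof.* Write $\pi_g(y)\in\{\pm1\}$ for the class of this product modulo 4. Each $\pi_g$ is a character of $\mathfrak M_2^\times$. We have $\pi_{gh}=\pi_g\pi_h$, and $\pi_g$ is nontrivial when $g\ne1$. The common kernel $U$ of the $\pi_g$ therefore has index 8.

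Let $y\in\mathfrak A_2^\times$ and $g\ne1$. Away from $\chi_0$, the function $y$ agrees with an element of $\mathbb Z_2[G]$. Subtracting the congruence (1) for $g$ from the congruence for the identity gives
$$\sum_{\chi(g)=-1}y(\chi)\equiv0\pmod4 .$$
If four odd numbers have sum divisible by 4, an even number of them are congruent to 3 modulo 4. So $\pi_g(y)=1$, and $\mathfrak A_2^\times\subset U$. By Proposition 3.1 the index of $\mathfrak A_2^\times$ is also 8, and the two groups coincide. ∎

## IV. Statements of Results

Our first result places no restriction on the base field.

**Theorem 4.1.** *For each $m\ge1$ there is a constant $c(m)>0$, with $c(3)=1/8$, such that the following hold for every number field $F$ and every finite set $\Sigma$ of places of $F$.*

a. *The $V\in\mathcal V_m^\Sigma$ satisfying $\mathrm{ETNC}(V,0,\mathfrak A)$ have lower density at least $c(m)$.*

b. *For each $k\ge0$, the $V\in\mathcal V_m^\Sigma$ for which $\mathrm{ETNC}(V,k,\mathfrak M)$ implies $\mathrm{ETNC}(V,k,\mathfrak A)$ have lower density at least $c(m)$.*

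c. *Every infinite multiquadratic extension of $F$ has an infinite subextension in which every $\mathcal E_V$ of degree $2^m$ satisfies $\mathrm{ETNC}(V,0,\mathfrak A)$.*

Proposition 3.1 measures what is gained, and shows that the theorem has content from $m=3$ on. In degrees 8, 16 and 32, the class number formula confines $T\Omega(V,0)$ to groups of order $2^5$, $2^{17}$ and $2^{49}$. For the extensions in (a), it lies in subgroups of order 4, 8 and 16. At $k=1$, the hypothesis in (b) is the analogue, in arbitrary signature, of the hypothesis made in [19].

Chinburg [10] defined a class $\Omega(\mathcal E/F,3)\in\mathrm{Cl}(\mathbb Z[G])$ measuring the Galois structure of the $S$-units. His conjecture predicts that it vanishes when $G$ is abelian. Recall that the Swan subgroup of $\mathrm{Cl}(\mathbb Z[G])$ consists of the classes of the ideals $(d,\sum_{g\in G}g)$ with $d$ prime to $|G|$.

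**Corollary 4.2.** *For every $F$, the $V\in\mathcal V_m^\Sigma$ for which $\Omega(\mathcal E_V/F,3)$ lies in the Swan subgroup have lower density at least $c(m)$.*

Over an abelian base field we can reach the group ring itself.

**Theorem 4.3.** *Let $F$ be abelian over $\mathbb Q$, let $\alpha\in F^\times\setminus\mathbb Q^\times F^{\times2}$, and let $m\ge2$. Let $\mathcal T$ be the family of $m$-tuples $d=(d_0,\dots,d_{m-1})$ of positive squarefree integers prime to the discriminant of $F$, with $\mathfrak r(d)$ generated by their least common multiple. Put*
$$\mathcal E_d=F\bigl(\sqrt{d_0\alpha},\sqrt{d_1},\dots,\sqrt{d_{m-1}}\bigr),\qquad c'(m)=2^{-(m-1)(2^{m-1}-1)},$$
*and let $V_d$ be the character group of $\mathcal E_d/F$.*

a. *The $d$ for which $V_d$ has rank $m$ and $\mathrm{ETNC}(V_d,0,\mathbb Z[G])$ holds have lower density at least $c'(m)$.*

b. *For each $k\ge0$, the $d$ for which $V_d$ has rank $m$ and $\mathrm{ETNC}(V_d,k,\mathfrak M)$ implies $\mathrm{ETNC}(V_d,k,\mathbb Z[G])$ have lower density at least $c'(m)$.*

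In particular, the full conjecture at $s=0$ holds for at least half of the biquadratic extensions $F(\sqrt{d_0\alpha},\sqrt{d_1})/F$. The extensions in (a) satisfy Chinburg's conjecture. By [8] they also satisfy the refined class number formula of Mazur–Rubin and Sano.

**Remark 4.4.** Take $\alpha=2\cos(2\pi/7)$ and $F=\mathbb Q(\alpha)$. The conjugates of $\alpha$ have both signs, so no $\mathcal E_d$ is totally real or CM. For the same reason, the character of $F(\sqrt{d_0\alpha})/F$ is not fixed by $\mathrm{Gal}(F/\mathbb Q)$, and so it induces to an irreducible representation of dimension 3. Hence no $\mathcal E_d$ lies in an abelian extension of $\mathbb Q$ or of a quadratic field.

**Remark 4.5.** Theorem 4.1 falls short of the full conjecture in three ways. It covers only a positive proportion of extensions, it uses $\mathfrak A$ in place of $\mathbb Z[G]$, and for $k\ge1$ it assumes the conjecture for $\mathfrak M$.

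The first two limitations are inherent in the proof, whose only arithmetic input is Theorem 2.1(a)–(c). Any function $x:X\to\mathbb Z_2^\times$ defines a system of classes with those three properties. If $x(\chi_0)=3$ and $x=1$ elsewhere, then (1) fails for every $V$ of rank at least 2. If $x$ is random modulo 4, each $V$ of rank 3 satisfies Lemma 3.3 with probability exactly $1/8$.

## V. A Formula for $T\Omega(V,k)$

Fix $k\ge0$. We start by encoding the 2-components of all the $T\Omega(V,k)$ in a single function on $X$.

**Proposition 5.1.** *There is a function $x:X\to\mathbb Q_2^\times$ such that, for every finite subgroup $V$, the restriction $x|_V$ represents the component of $T\Omega(V,k)$ in $\mathbb Q_2[G_V]^\times/\mathbb Z_2[G_V]^\times$.*

*Proof.* The group $X$ is countable, so it is the union of a chain $V_1\subset V_2\subset\cdots$ of finite subgroups. By Theorem 2.1(a), each $T\Omega(V_n,k)$ has a 2-component.

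Suppose a representative $x_n$ has been chosen on $V_n$, and let $y$ be any representative on $V_{n+1}$. By Theorem 2.1(b), the ratio $x_n/(y|_{V_n})$ belongs to $\mathbb Z_2[G_{V_n}]^\times$. Lift it to $w\in\mathbb Z_2[G_{V_{n+1}}]^\times$ and put $x_{n+1}=wy$. Then $x_{n+1}$ is a representative extending $x_n$.

These functions together define $x$. Every finite subgroup lies in some $V_n$, so another application of Theorem 2.1(b) completes the proof. ∎

Let $u(\chi)\in\mathbb Z_2^\times$ be the unit part of $x(\chi)$, so that $x(\chi)/u(\chi)$ is a power of 2.

**Corollary 5.2.** *Let $\mathfrak B$ be $\mathfrak A$ or $\mathbb Z[G_V]$. If $u|_V\in\mathfrak B_2^\times$, then $\mathrm{ETNC}(V,k,\mathfrak M)$ implies $\mathrm{ETNC}(V,k,\mathfrak B)$.*

*Proof.* Assume $\mathrm{ETNC}(V,k,\mathfrak M)$. Then the components of $T\Omega(V,k)$ at odd primes vanish, and $x|_V\in\mathfrak M_2^\times$. Therefore $x|_V=u|_V$, which is trivial in $\mathbb Q_2[G_V]^\times/\mathfrak B_2^\times$. ∎

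We make no attempt to compute $u$. Instead we show that every function $X\to\mathbb Z_2^\times$ satisfies the conditions of Section III on a definite proportion of subgroups.

## VI. Counting Subgroups

In this section $W$ is an elementary abelian 2-group, written multiplicatively. We use the finite unions theorem in two forms.

**Theorem 6.1.**

a. (Folkman, Rado, Sanders; see [15, §3.4]) *Given $m$ and $q$, there is an integer $n=n(m,q)$ with the following property. However the nonempty subsets of $\{1,\dots,n\}$ are colored with $q$ colors, there are $m$ disjoint nonempty subsets all of whose nonempty unions have the same color.*

b. (Hindman [16]) *However the nonempty finite subsets of $\mathbb N$ are colored with finitely many colors, there are infinitely many disjoint nonempty finite subsets all of whose nonempty finite unions have the same color.*

Given a coloring of $W$, call a subgroup *homogeneous* if all its nonidentity elements have the same color.

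**Corollary 6.2.** *Let $W$ be colored with $q$ colors, and put $n=n(m,q)$. If $W$ is finite of rank at least $n$, then a proportion at least $2^{-mn}$ of its subgroups of rank $m$ are homogeneous. If $W$ is infinite, it has an infinite homogeneous subgroup.*

*Proof.* Given independent elements $\psi_i$ of $W$, color a finite set $I$ of indices with the color of $\prod_{i\in I}\psi_i$. Disjoint nonempty sets give independent elements, and disjoint unions give products. Theorem 6.1(b) now yields the second assertion. Theorem 6.1(a) shows that every subgroup of rank $n$ contains a homogeneous subgroup of rank $m$.

For finite $W$, choose a subgroup of rank $n$ uniformly at random, and then choose uniformly one of its at most $2^{mn}$ subgroups of rank $m$. The result is homogeneous with probability at least $2^{-mn}$. It is uniformly distributed among the subgroups of rank $m$, because $\mathrm{Aut}(W)$ permutes these transitively. ∎

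The explicit constants come from the next two lemmas. They rest on the positivity of the $U^2$ norm and on the standard count of cubes, both of which may be found in Gowers [14].

**Lemma 6.3.** *Let $W$ be finite of rank at least 3, and let $f:W\to\{\pm1\}$. A proportion at least $\frac18-\frac7{|W|}$ of the subgroups $V$ of rank 3 satisfy*
$$\prod_{\chi\in V\setminus V'}f(\chi)=1\qquad\text{for every subgroup }V'\text{ of index 2 in }V.$$

*Proof.* Choose a homomorphism $\varphi:\mathbb F_2^3\to W$ uniformly at random. For each linear form $\lambda$ on $\mathbb F_2^3$, put
$$P_\lambda(\varphi)=\prod_{\lambda(v)=1}f(\varphi(v)).$$
We have $P_{\lambda+\mu}=P_\lambda P_\mu$. The probability that all the $P_\lambda$ equal 1 is therefore $\frac18\sum_\lambda\mathbb E(P_\lambda)$, where $\mathbb E$ denotes expectation.

The term $\lambda=0$ has expectation 1. For $\lambda\ne0$, the four elements $\varphi(v)$ with $\lambda(v)=1$ have the form $a,\ ab,\ a',\ a'b$, where $a,a',b$ are independent and uniform in $W$. Consequently
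$$\mathbb E(P_\lambda)=\mathbb E_b\Bigl[\bigl(\mathbb E_a\,f(a)f(ab)\bigr)^2\Bigr]\ \ge\ 0 .$$
So all the $P_\lambda$ equal 1 with probability at least $1/8$.

The map $\varphi$ fails to be injective with probability at most $7/|W|$. Every subgroup of rank 3 is the image of the same number of injective maps, and the lemma follows. ∎

**Lemma 6.4.** *Let $W$ be finite and colored with $q$ colors. For a proportion at least $q^{-(2^j-1)}$ of the tuples $(\psi_0,\dots,\psi_j)\in W^{j+1}$, all elements of the coset $\psi_0\langle\psi_1,\dots,\psi_j\rangle$ have the same color.*

*Proof.* For $A\subset W$, put $\delta(A)=|A|/|W|$, and let $p_j(A)$ be the proportion of tuples whose coset lies in $A$. We claim that $p_j(A)\ge\delta(A)^{2^j}$. This is clear for $j=0$.

The average of $\delta(A\cap\psi A)$ over $\psi\in W$ is $\delta(A)^2$. By induction and convexity,
$$p_j(A)=\mathbb E_\psi\,p_{j-1}(A\cap\psi A)\ \ge\ \mathbb E_\psi\Bigl[\delta(A\cap\psi A)^{2^{j-1}}\Bigr]\ \ge\ \delta(A)^{2^j}.$$
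Summing over the $q$ color classes and using convexity once more gives at least $q\cdot q^{-2^j}$. ∎

Finally we pass from proportions in finite groups to densities. For a family $\mathcal T$ and a nonzero integral ideal $\mathfrak a$, let $\mathcal T_{\mathfrak a}$ be the set of $t\in\mathcal T$ with $\mathfrak r(t)\mid\mathfrak a$. This set is finite, since $Z_{\mathcal T}(2)$ converges.

**Lemma 6.5.** *Let $\mathcal G\subset\mathcal T$ and $0<c\le1$. Suppose that for each $\epsilon>0$ there is a $B>0$ such that*
$$|\mathcal G\cap\mathcal T_{\mathfrak a}|\ge(c-\epsilon)\,|\mathcal T_{\mathfrak a}|\qquad\text{whenever }|\mathcal T_{\mathfrak a}|>B .$$
*Then $\mathcal G$ has lower density at least $c$.*

*Proof.* Let $\zeta$ be the zeta function of the number field in which the ideals $\mathfrak r(t)$ lie. Interchanging the order of summation gives, for $s>1$,
$$\sum_{\mathfrak a}|\mathcal G\cap\mathcal T_{\mathfrak a}|\,\mathrm N\mathfrak a^{-s}=\zeta(s)Z_{\mathcal G}(s),$$
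and likewise with $\mathcal T$ in place of $\mathcal G$.

The hypothesis implies $|\mathcal G\cap\mathcal T_{\mathfrak a}|\ge(c-\epsilon)|\mathcal T_{\mathfrak a}|-B$ for every $\mathfrak a$. Multiplying by $\mathrm N\mathfrak a^{-s}$, summing, and dividing by $\zeta(s)$, we obtain
$$Z_{\mathcal G}(s)\ge(c-\epsilon)Z_{\mathcal T}(s)-B .$$
Since $Z_{\mathcal T}(s)\to\infty$ as $s\to1^+$, the lower density is at least $c-\epsilon$ for every $\epsilon$. ∎

## VII. Proof of the Theorems

**Proof of Theorem 4.1.** Fix $k$, and let $u$ be the function of Section V. Put
$$\mathcal T=\mathcal V_m^\Sigma,\qquad \mathcal G=\{V\in\mathcal T:\ u|_V\in\mathfrak A_2^\times\}.$$
By Corollary 5.2, part (b) follows from a lower bound for the density of $\mathcal G$.

Let $W_{\mathfrak a}$ be the finite group of characters in $X$ that are split at $\Sigma$ and unramified at all finite primes not dividing $\mathfrak a$. Then $\mathcal T_{\mathfrak a}$ is exactly the set of subgroups of rank $m$ in $W_{\mathfrak a}$. In particular, $W_{\mathfrak a}$ is large whenever $\mathcal T_{\mathfrak a}$ is.

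Color each $\chi\in X$ by the class of $u(\chi)$ modulo $2^m$. This uses at most $2^{m-1}$ colors. By Lemma 3.2(a), every homogeneous member of $\mathcal T$ belongs to $\mathcal G$. Put $n=n(m,2^{m-1})$. Corollary 6.2 gives
$$|\mathcal G\cap\mathcal T_{\mathfrak a}|\ge2^{-mn}|\mathcal T_{\mathfrak a}|$$
as soon as $W_{\mathfrak a}$ has rank at least $n$. By Lemma 6.5, $\mathcal G$ has lower density at least $2^{-mn}$, a number depending only on $m$.

When $m=3$, define $f(\chi)\in\{\pm1\}$ by $f(\chi)\equiv u(\chi)\pmod4$. As $g$ runs over the nontrivial elements of $G_V$, the sets $\{\chi\in V:\chi(g)=-1\}$ run over the complements of the subgroups of index 2 in $V$. Lemmas 3.3 and 6.3 therefore give
$$|\mathcal G\cap\mathcal T_{\mathfrak a}|\ge\Bigl(\frac18-\frac7{|W_{\mathfrak a}|}\Bigr)|\mathcal T_{\mathfrak a}| .$$
By Lemma 6.5 the lower density is at least $1/8$. This proves (b).

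Part (a) follows from the case $k=0$ of (b) and Theorem 2.1(c).

For (c), take $k=0$ and apply the infinite case of Corollary 6.2 to the character group of the given extension, with the coloring above. Every subgroup of rank $m$ in the resulting infinite group is homogeneous. Lemma 3.2(a), Corollary 5.2 and Theorem 2.1(c) then give the assertion. ∎

**Proof of Corollary 4.2.** Since $G$ is abelian, its root number class is trivial. By the comparison theorem of Burns [18], the connecting homomorphism $K_0(\mathbb Z[G],\mathbb Q)\to\mathrm{Cl}(\mathbb Z[G])$ therefore sends $T\Omega(V,0)$ to $\Omega(\mathcal E_V/F,3)$, up to sign and linear duality. Both of these operations preserve the Swan subgroup.

If $\mathrm{ETNC}(V,0,\mathfrak A)$ holds, the image of $T\Omega(V,0)$ lies in the kernel of $\mathrm{Cl}(\mathbb Z[G])\to\mathrm{Cl}(\mathfrak A)$. Now $\mathfrak A\cong\mathbb Z\times\mathbb Z[G]/(\sum_g g)$, and this kernel is the Swan subgroup [21]. The result follows from Theorem 4.1(a). ∎

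**Proof of Theorem 4.3.** The set $\mathcal T$ is a family, because
$$Z_{\mathcal T}(s)=\prod_{p\,\nmid\,\mathrm{disc}(F)}\bigl(1+(2^m-1)p^{-s}\bigr).$$
Fix $k$, and let $\mathcal G$ be the set of $d$ for which $V_d$ has rank $m$ and $u|_{V_d}\in\mathbb Z_2[G_{V_d}]^\times$. By Corollary 5.2 and Theorem 2.1(c), both parts follow once $\mathcal G$ is shown to have lower density at least $c'(m)$.

For $\beta\in F^\times$, write $\psi_\beta\in X$ for the character of $F(\sqrt\beta)/F$. Given a positive integer $a$, let $D$ consist of the $\psi_b$, where $b$ runs over the positive squarefree divisors of $a$ that are prime to $\mathrm{disc}(F)$. This is a group. If $b>1$, a prime dividing $b$ ramifies in $\mathbb Q(\sqrt b)$ but not in $F$, so $\psi_b\neq\chi_0$. Thus $b\mapsto\psi_b$ is injective, and it identifies $\mathcal T_{(a)}$ with $D^m$. Our hypothesis on $\alpha$ gives $\psi_\alpha\notin D$. Put $W=\langle\psi_\alpha\rangle\times D$.

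The field $\mathcal E_D$ is abelian over $\mathbb Q$. By Theorem 2.1(d),
$$u|_D=x|_D\in\mathbb Z_2[G_D]^\times .$$
Lift this unit to $w\in\mathbb Z_2[G_W]^\times$, and put $y=(u|_W)/w$. Then $y$ takes values in $\mathbb Z_2^\times$ and equals 1 on $D$.

Color each $\psi\in D$ by the class of $y(\psi_\alpha\psi)$ modulo $2^m$. For $d\in\mathcal T_{(a)}$, put $V'=\langle\psi_{d_1},\dots,\psi_{d_{m-1}}\rangle$. We apply Lemma 6.4 with $j=m-1$ and $q=2^{m-1}$. It shows that, for a proportion at least $c'(m)$ of these $d$, the function $y$ is constant modulo $2^m$ on
$$\psi_\alpha\psi_{d_0}V'=V_d\setminus V' .$$
The proportion of $d$ for which $\psi_{d_1},\dots,\psi_{d_{m-1}}$ are dependent is at most $2^{m-1}/|D|$. For every other $d$, the group $V_d$ has rank $m$.

When $V_d$ has rank $m$ and the constancy condition holds, Lemma 3.2(b) gives $y|_{V_d}\in\mathbb Z_2[G_{V_d}]^\times$. The restriction of $w$ belongs to this group as well, so $d\in\mathcal G$. We conclude that
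$$|\mathcal G\cap\mathcal T_{(a)}|\ge\Bigl(c'(m)-\frac{2^{m-1}}{|D|}\Bigr)|\mathcal T_{(a)}| .$$
Since $|\mathcal T_{(a)}|=|D|^m$, Lemma 6.5 completes the proof. ∎
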